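\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}

\newcommand{\Aut}{\mathop{\rm Aut}\nolimits}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\mk}[1]{\mathsf{#1}}
\newcommand{\bu}{{\bullet}}

\title{Counting the groups generated by $3$-state automata\\
over a $2$-letter alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given that the invertible $3$-state automata over a
$2$-letter alphabet generate at most $124$ groups, up to
isomorphism. The argument in fact yields the bound $122$. It is
self-contained and involves no machine computation.
\end{abstract}

\section{Introduction}

Small automata generate remarkably varied groups. Two states and two
letters already produce the lamplighter group~\cite{gns}. With a
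third state one obtains the Basilica group, the Baumslag--Solitar
group $BS(1,3)$ and the free group of rank $3$ (see~\cite{part1}).

A group has \emph{complexity} $(m,n)$ if it is generated by an
invertible automaton with $m$ states over $n$ letters. There are six
groups of complexity $(2,2)$~\cite{gns}. The study of the $5832$
automata of complexity $(3,2)$ was begun by Bondarenko, Grigorchuk,
Kravchenko, Muntyan, Nekrashevych, Savchuk and \v{S}uni\'c, who
announced the following result in~\cite{part1} (see
also~\cite{part2}).

\begin{theorem}\label{main}
The groups of complexity $(3,2)$ fall into at most $124$ isomorphism
classes.
\end{theorem}

Their full account~\cite{full} gives the bound $122$. It tabulates
all $5832$ automata, sorts them into $194$ classes under symmetry and
minimization, and studies the classes individually, with the support
of a computer algebra package. It also contains much information
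about the groups that is not sought here. The best bound known to us
is $115$ (see Muntyan's thesis~\cite{muntyan} and~\cite{gs}); we do
not reprove it.

In this article we prove Theorem~\ref{main}, with the bound $122$,
by treating the automata in families. One short argument replaces the
list of all automata by a table with $16$ rows and $6$ columns. Two
structural arguments then show that $48$ automata in the table
account for at most eight new groups. Another $28$ automata are
eliminated by four elementary operations. The groups of the
remaining $108$ automata need not be examined at all.

What we offer is the enumeration and the uniform treatment. No
novelty is claimed for any individual isomorphism, and those found
in~\cite{part1,full} guided the choice of families. The tools also
have a history. The symmetries of automata are those of~\cite{part1}.
Conjugation of a wreath recursion and change of generators are used
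in~\cite{nek,part1,full}. Multiplication by the automorphism that
changes every letter is the known link between the Aleshin and
Bellaterra automata (see~\cite{vv}). Proposition~\ref{abelian}
belongs to the theory of abelian self-similar groups of Nekrashevych,
Brunner and Sidki~\cite{ns,bs}, and Proposition~\ref{two} is a
version of the classification in~\cite{gns}. The treatment of source
states uses a standard argument from the theory of branch groups.
Everything we need is proved below.

Section~\ref{sec_trees} fixes the notation. The automata are
enumerated in Section~\ref{sec_approach}. Section~\ref{sec_table}
presents the table and derives Theorem~\ref{main} from it, and
Section~\ref{sec_proofs} justifies the entries.

\section{Binary tree automorphisms and automaton groups}
\label{sec_trees}

Let $X=\{0,1\}$, let $W=\Aut(X^*)$ be the automorphism group of the
rooted binary tree, and let $\sigma\in W$ change the first letter of
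each word. Every $f\in W$ has a unique decomposition
\[
 f=\sigma^\epsilon(f_0,f_1),\qquad\text{meaning}\qquad
 f(xw)=\sigma^\epsilon(x)f_x(w).
\]
The elements $f_0,f_1$ are the \emph{sections} of $f$. We call $f$
\emph{active} if $\epsilon=1$, \emph{inactive} if $\epsilon=0$, and
\emph{diagonal} if it is inactive and $f_0=f_1$. Maps are composed
from right to left. Thus pairs are multiplied coordinatewise and
$(f_0,f_1)\sigma=\sigma(f_1,f_0)$. A subgroup of $W$ is
\emph{self-similar} if it contains the sections of its elements.
Since $W$ acts on each level through a finite $2$-group, every finite
order of an element of $W$ is a power of $2$.

An (invertible) \emph{automaton} $\A$ is a finite set of
\emph{states} with a recursion $q=\sigma^{\epsilon_q}(q_0,q_1)$ for
each state $q$, where $q_0,q_1$ are states. We say that the two
\emph{arrows} at $q$ lead to $q_0$ and $q_1$. By induction on the
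length of words, the recursion has a unique solution in $W$. This
solution generates the self-similar group $G(\A)$.

Let $\tau=\sigma(\tau,\tau)$ be the involution that changes every
letter. The same induction shows the following.
\begin{itemize}
\item[$(*)$] Let $Y\subseteq W$ be closed under taking sections. If
all elements of $Y$ are inactive, they are all trivial. If all are
active, they all equal $\tau$.
\end{itemize}
Uniqueness of solutions and the identities
\begin{gather*}
 \bigl(\sigma(f_0,f_1)\bigr)^{-1}=\sigma(f_1^{-1},f_0^{-1}),\qquad
 \tau\sigma^\epsilon(f_0,f_1)\tau
   =\sigma^\epsilon(\tau f_1\tau,\tau f_0\tau),\\
 \tau\sigma^\epsilon(f_0,f_1)=\sigma^{1+\epsilon}(\tau f_0,\tau f_1)
\end{gather*}
describe the effect of three operations on an automaton.
\begin{itemize}
\item[$(i)$] Exchanging the arrows at all active states replaces each
state $q$ by $q^{-1}$. In particular, if $q_0=q_1$ for all active
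states, then every state has trivial square.
\item[$(ii)$] Exchanging the arrows at all states replaces $q$ by
$\tau q\tau$.
\item[$(iii)$] Reversing the activity of all states replaces $q$ by
$\tau q$.
\end{itemize}
By $(i)$ and $(ii)$, we may exchange the arrows at all active states,
or at all inactive states, without changing the isomorphism class of
the group.

Let $L$ be the group of the automaton $p=\sigma(p,q)$, $q=(p,q)$. (It
is the lamplighter group, but this will not be used.) We call the six
groups
\[
 \{1\},\quad C_2,\quad C_2^2,\quad \Z,\quad D_\infty,\quad L
\]
\emph{basic}. Proposition~\ref{two} below shows that a $2$-state
automaton with one active and one inactive state generates a basic
group.

\section{Approach to the enumeration of $(3,2)$ automata}
\label{sec_approach}

If all three states have the same activity, the group is $\{1\}$ or
$C_2$ by $(*)$. Otherwise, denote by $a$ the state whose activity
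differs from that of the other two, and denote the other two by $b$
and $c$. The automaton is of one of two types:
\[
\begin{array}{llll}
 \text{type I:}  & a=\sigma(a_0,a_1), & b=(b_0,b_1), & c=(c_0,c_1);\\
 \text{type II:} & a=(a_0,a_1), & b=\sigma(b_0,b_1),
                 & c=\sigma(c_0,c_1).
\end{array}
\]
In Table~\ref{tab} the row records $b_0b_1\,|\,c_0c_1$ and the column
records $a_0a_1$. Each cell stands for two automata, one of each
type. Those in row $n$ and column $xy$ are denoted by $\I(n,xy)$ and
$\II(n,xy)$. For example, $\I(4,ac)$ is $a=\sigma(a,c)$, $b=(b,a)$,
$c=(a,a)$. Four cells are left empty, so the table contains
$2(16\cdot6-4)=184$ automata.

\begin{prop}\label{enum}
A group of complexity $(3,2)$ is isomorphic to a basic group or to
the group of an automaton in Table~\ref{tab}.
\end{prop}

\begin{proof}
In either type we are free to exchange the arrows at $a$, to exchange
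the arrows at $b$ and $c$ simultaneously, and to exchange the names
$b$ and $c$.

Let $P_b$ and $P_c$ be the sets of letters on which $b$ and $c$,
respectively, pass to $a$. If $P_b=P_c$, then merging $b$ and $c$
gives a $2$-state automaton whose states solve the original
recursion, so the group is basic. Otherwise, the last two operations
bring $(P_b,P_c)$ to one of four forms.
\begin{itemize}
\item $(\varnothing,X)$. Exchanging the arrows turns $cb\,|\,aa$ into
$bc\,|\,aa$, and rows 1--3 remain.
\item $(\{1\},X)$. These are rows 4 and 5.
\item $(\varnothing,\{1\})$. These are rows 6--13.
\item $(\{0\},\{1\})$. These are rows 14--16 and $ac\,|\,ca$.
Exchanging both the names and the arrows of $b$ and $c$ turns
$ac\,|\,ca$ into row 14. The same operation preserves each of rows 15
and 16, and there it turns columns $ac$, $cc$ into $ab$, $bb$.
\end{itemize}
Finally, the first operation puts $a_0,a_1$ in alphabetical order.
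\end{proof}

\section{Table of automata}\label{sec_table}

\begin{table}[ht]
\[
\begin{array}{r|c|cccccc|r}
 & b_0b_1\,|\,c_0c_1 & aa & ab & ac & bb & bc & cc & \#\bu\\ \hline
 1 & bb\,|\,aa & \mk{DD}&\mk{DD}&\mk{DD}&\mk{DD}&\mk{DD}&\mk{DD}&0\\
 2 & cc\,|\,aa & \mk{DD}&\mk{DD}&\mk{DD}&\mk{DD}&\mk{DD}&\mk{DD}&0\\
 3 & bc\,|\,aa & \bu\bu&\bu\bu&\bu\bu&\bu\bu&\bu\bu&\mk{TF}&10\\
 \hline
 4 & ba\,|\,aa & \mk{SS}&\mk{SS}&\bu\bu&\mk{SS}&\bu\bu&\mk{TF}&4\\
 5 & ca\,|\,aa & \mk{SS}&\bu\bu&\mk{SS}&\bu\bu&\bu\bu&\mk{SS}&6\\
 \hline
 6 & bb\,|\,ba & \mk{SS}&\mk{SS}&\bu\bu&\mk{SS}&\bu\bu&\mk{T}\bu&5\\
 7 & bc\,|\,ba & \bu\bu&\bu\bu&\bu\bu&\bu\bu&\bu\bu&\bu\bu&12\\
 8 & cb\,|\,ba & \bu\bu&\bu\bu&\bu\bu&\bu\bu&\bu\bu&\bu\bu&12\\
 9 & cc\,|\,ba & \bu\bu&\bu\bu&\bu\bu&\bu\bu&\bu\bu&\bu\bu&12\\
10 & bb\,|\,ca & \mk{RF}&\bu\bu&\mk{RF}&\mk{T}\bu&\bu\bu&\mk{R}\bu&6\\
11 & bc\,|\,ca & \mk{NN}&\bu\bu&\bu\mk{F}&\bu\bu&\bu\bu&\bu\bu&9\\
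12 & cb\,|\,ca & \mk{NN}&\bu\bu&\mk{NF}&\bu\bu&\bu\bu&\bu\mk{N}&7\\
13 & cc\,|\,ca & \mk{SS}&\bu\bu&\mk{SS}&\bu\bu&\bu\bu&\mk{SS}&6\\
 \hline
14 & ab\,|\,ba & \bu\bu&\mk{RF}&\bu\bu&\bu\bu&\bu\bu&\bu\bu&10\\
15 & ab\,|\,ca & \mk{RR}&\bu\mk{F}& &\bu\bu&\bu\bu& &5\\
16 & ac\,|\,ba & \mk{TT}&\bu\bu& &\bu\bu&\mk{TT}& &4
\end{array}
\]
\caption{In each cell the first mark refers to type I and the second
to type II.}\label{tab}
\end{table}

The marks in Table~\ref{tab} stand for the following assertions,
which are proved in Section~\ref{sec_proofs}.
\begin{itemize}
\item $\mk D$ (24 automata). The group is basic, $C_2^3$, $\Z^2$, or
$C_2\ltimes\Z^2$ with $C_2$ acting by inversion.
\item $\mk S$ (24 automata). The group is one of a fixed list of five
groups.
\item $\mk R$ (6 automata). The group is basic.
\item $\mk T$ (8 automata) and $\mk N$ (6 automata). The group is
isomorphic to that of an automaton marked $\bu$, $\mk S$ or $\mk R$.
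\item $\mk F$ (8 automata, all of type II). The group equals that of
the type I automaton in the same cell.
\item $\bu$ (108 automata). Nothing is asserted.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{enum} it suffices to count the basic groups and
the groups in the table. The automata marked $\mk F$, $\mk T$,
$\mk N$ and $\mk R$ may be discarded, in this order, without losing
an isomorphism class. Counting the basic groups and the contributions
of $\mk D$, $\mk S$ and $\bu$, we obtain at most
\[
 6+3+5+108=122
\]
groups.
\end{proof}

\section{Proofs of the assertions in the table}\label{sec_proofs}

Three general facts come first.

\begin{prop}[Diagonal generators]\label{abelian}
Let $G$ be a self-similar group generated by one active element and
some diagonal elements. Then $G$ is abelian, and it is either torsion
free or an elementary abelian $2$-group.
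\end{prop}

\begin{proof}
The inactive elements of $G$ with both sections in $G'$ form a normal
subgroup of $G$. It contains the commutators of the generators,
because
\[
 \bigl[(u,u),\sigma^\epsilon(f_0,f_1)\bigr]
 =\bigl([u,f_0],[u,f_1]\bigr).
\]
Hence it contains $G'$, and $G'=\{1\}$ by $(*)$. Every inactive
element of $G$ now commutes with an active one, and is therefore
diagonal.

If $G$ has torsion, it contains an involution. The sections of an
inactive involution have trivial squares, so by passing repeatedly to
sections we find an active involution $t\in G$. Every element of $G$
has the form $t^\epsilon(u,u)$ with $u\in G$, and its square is
$(u^2,u^2)$. By $(*)$, all squares in $G$ are trivial.
\end{proof}

\begin{prop}[Two states]\label{two}
Consider a $2$-state automaton with an active state $p$ and an
inactive state $q$. Let $H=\langle p,q\rangle$ and let $M$ be the
normal closure of $p^{-1}q$ in $H$. Up to isomorphism, the pair
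$(H,M)$ is one of the following six.
\[
\begin{array}{c|cc}
 & p=\sigma(p,p)\text{ or }\sigma(q,q) & p=\sigma(p,q)\\ \hline
 q=(q,q) & (C_2,C_2) & (\Z,\Z)\\
 q=(p,p) & (C_2^2,C_2) & (\Z,3\Z)\\
 q=(p,q) & (D_\infty,\Z) & (L,\text{ normal closure of }p^{-1}q)
\end{array}
\]
Moreover:
\begin{itemize}
\item[\textup{(a)}] if $q=(p,p)$ and $p=\sigma(q,q)$, then
$pq=qp=\tau$;
\item[\textup{(b)}] if $q=(p,p)$ and $p=\sigma(p,q)$, then
$q=p^{-2}$;
\item[\textup{(c)}] if each state has one arrow to $p$ and one to
$q$, in either order, then $H$ contains $\sigma$ and $\tau$.
\end{itemize}
\end{prop}

\begin{proof}
Operation $(i)$ preserves $H$ and $M$, and $(ii)$ conjugates them by
$\tau$, which commutes with $\sigma$. So only the displayed
recursions have to be considered. In the left column $p^2=q^2=1$ by
$(i)$. Note also that an active element $g$ with $g^2=(g^e,g^e)$,
$e=\pm1$, has infinite order: a finite order would be an even number
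$2m$, and $g^{2m}=1$ would give $g^m=1$.

In the first row $q=1$ and $M=H$. If $p=\sigma(p,1)$, then
$p^2=(p,p)$ and $H\cong\Z$.

In the second row $H$ is abelian by Proposition~\ref{abelian}, and
$q\ne1$. This gives $(C_2^2,C_2)$ on the left. In case (a) we have
$pq=\sigma(pq,pq)$, so $pq=\tau$. On the right $p^2q=(p^2q,p^2q)$, so
$q=p^{-2}$ and $p^2=(p^{-1},p^{-1})$. Thus $H\cong\Z$ and
$M=\langle p^3\rangle$.

In the third row, on the left, $(pq)^2$ equals $(pq,pq)$ or
$(qp,qp)$. Hence $pq$ has infinite order, $H$ is infinite dihedral
and $M=\langle pq\rangle$. On the right $pq^{-1}=\sigma$ and
$q^{-1}p=\sigma(q^{-1}p,p^{-1}q)$. Applying $(*)$ to $q^{-1}p$ and
its inverse gives $q^{-1}p=\tau$.
\end{proof}

\begin{prop}[Twisting]\label{twist}
Let $h=(h_0,h_1)\in W$. Suppose that for every state $q$ of $\A$ we
have $h^{-1}qh=\sigma^{\epsilon_q}(q_0',q_1')$ in $W$, where
$q_0',q_1'$ are states of $\A$. Then the automaton with recursion
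$q=\sigma^{\epsilon_q}(q_0',q_1')$ generates a conjugate of $G(\A)$.
\end{prop}

\begin{proof}
Define $\gamma\in W$ level by level by
$\gamma=(h_0\gamma,h_1\gamma)=h(\gamma,\gamma)$. Then
$\gamma^{-1}q\gamma=
\sigma^{\epsilon_q}(\gamma^{-1}q_0'\gamma,\gamma^{-1}q_1'\gamma)$, so
the elements $\gamma^{-1}q\gamma$ solve the new recursion.
\end{proof}

We now go through the marks. Throughout, $G=\langle a,b,c\rangle$ is
the group of the automaton under discussion.

\medskip\noindent
\textbf{$\mk D$: diagonal generators.} In rows 1 and 2 we have
$b_0=b_1$ and $c_0=c_1$.

In type I, Proposition~\ref{abelian} applies to $G$. If $G$ is
elementary abelian, its rank is at most $3$. Suppose it is torsion
free. The map $g\mapsto g^{-1}g_0$ is a homomorphism from the
index-$2$ subgroup of inactive elements to $G$. It is injective,
since these elements are diagonal and $g=(g,g)$ forces $g=1$. Its
image lies in $\langle a^{-1}b,a^{-1}c\rangle$, since modulo this
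subgroup all states coincide and hence $g$ and $g_0$ coincide. Thus
$G$ is $\Z$ or $\Z^2$.

In type II, $a^2=b^2=c^2=1$ by $(i)$. The products of an even number
of states form a self-similar group $E=\langle ab,bc\rangle$. Here
$ab$ is active and $bc$ is diagonal, so Proposition~\ref{abelian}
applies to $E$. Further, $G=\langle E,b\rangle$, and conjugation by
$b$ inverts both generators of $E$. If $E$ is elementary abelian,
then so is $G$, and its rank is at most $3$. Otherwise $E$ is $\Z$ or
$\Z^2$, and $G=\langle b\rangle\ltimes E$ is $D_\infty$ or
$C_2\ltimes\Z^2$.

\medskip\noindent
\textbf{$\mk S$: a source state.} In these automata one state
receives no arrows: it is $c$ in rows 4 and 6, and $b$ in rows 5 and
13. The other two states form an automaton as in
Proposition~\ref{two}, and we use the notation $p,q,H,M$ for it. In
addition, the arrows at $b$ and $c$ differ on exactly one letter $x$.
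We claim that $G$ equals the group
\[
 K(H,M)=\{\,\sigma^\epsilon(u,v)\mid
   \epsilon\in\{0,1\},\ u,v\in H,\ uM=vM\,\}.
\]

All arrows lead to $p$ or $q$, and $pM=qM$, so $G\le K(H,M)$. The
element $b^{-1}c=(b_0^{-1}c_0,b_1^{-1}c_1)$ has section
$(p^{-1}q)^{\pm1}$ at $x$ and trivial section at the other letter.
The sections at $x$ of the inactive elements of $G$ form a subgroup
of $H$. It contains $p^{-1}q$ and $q_x\in\{p,q\}$, so it is all of
$H$. Therefore the conjugates of $b^{-1}c$ by inactive elements of
$G$ generate the copy of $M$ in coordinate $x$. Conjugating by the
active element $p$, we get $M\times M\le G$. Modulo $M\times M$, the
states $q$ and $p$ become $(p,p)$ and $\sigma(p,p)$. These generate
$K(H,M)/(M\times M)$, because $p$ generates $H/M$. The claim follows.

The isomorphism class of $K(H,M)$ depends only on the pair $(H,M)$,
for which there are six possibilities. Two of them give the same
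group. Indeed, the lattice $\{(m,n)\in\Z^2\mid m\equiv n\bmod 3\}$
has the basis $(1,-2)$, $(-2,1)$, whose vectors are exchanged by
$\sigma$, so $K(\Z,3\Z)\cong K(\Z,\Z)$. Thus at most five groups
occur.

\medskip\noindent
\textbf{$\mk R$: a redundant state.} In each case two of the states
form an automaton as in Proposition~\ref{two} and already generate
$G$.
\begin{itemize}
\item In $\I(10,aa)$, $\I(10,ac)$ and $\I(10,cc)$ we have $b=1$.
\item In $\I(14,ab)$ we have $c=\sigma b\sigma$, and
$\sigma\in\langle a,b\rangle$ by Proposition~\ref{two}(c).
\item In $\I(15,aa)$ we have $a=\tau$ and $aba=(aba,a)$, so $c=aba$.
\item In $\II(15,aa)$ we have $a=1$ and $b^{-1}=\sigma(b^{-1},1)$, so
$c=b^{-1}$.
\end{itemize}

\medskip\noindent
\textbf{$\mk T$: twisting.} We apply Proposition~\ref{twist} with
three choices of $h$. Conjugation by $h$ sends $(u,v)$ to
$(h_0^{-1}uh_0,h_1^{-1}vh_1)$ and $\sigma(u,v)$ to
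$\sigma(h_1^{-1}uh_0,h_0^{-1}vh_1)$.
\begin{itemize}
\item In $\I(3,cc)$ and $\I(4,cc)$ the states $a,c$ are commuting
involutions with $ac=\tau$, by Proposition~\ref{two}(a). Conjugation
by $h=(1,\tau)$ fixes $b$ and $c$ and sends $a=\sigma(c,c)$ to
$\sigma(a,a)$. We obtain $\I(3,aa)$ and $\I(4,aa)$.
\item In $\I(6,cc)$ and $\I(10,cc)$ we have $b=c^2=1$. Conjugation by
$h=(c,1)$ fixes $b$ and $c$ and sends $a=\sigma(c,c)$ to
$\sigma(b,b)$. Thus $\I(6,cc)$ reduces to $\I(6,bb)$, and
$\I(10,bb)$ reduces to $\I(10,cc)$.
\item In row 16, columns $aa$ and $bc$, of either type, exchanging
all arrows has the same effect as exchanging the names $b$ and $c$.
By $(ii)$, conjugation by $\tau$ fixes $a$ and exchanges $b$ and $c$.
So $h=(\tau,\tau)$ exchanges $b$ and $c$ on the right-hand sides of
the recursion. After reordering the arrows at $a$, we obtain the
automaton of the same type and column in row 15.
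\end{itemize}

\medskip\noindent
\textbf{$\mk F$: flipping the activities.} By $(iii)$, the states of
the two automata in a cell differ by the factor $\tau$. Hence the two
groups are equal as soon as both contain $\tau$. This holds in the
following eight cells.
\begin{itemize}
\item $(3,cc)$ and $(4,cc)$: apply Proposition~\ref{two}(a) to the
states $a,c$.
\item $(10,ac)$, $(11,ac)$ and $(12,ac)$: apply
Proposition~\ref{two}(c) to the states $a,c$.
\item $(14,ab)$ and $(15,ab)$: apply Proposition~\ref{two}(c) to the
states $a,b$.
\item $(10,aa)$: here $a=\tau$ in type I and $b=\tau$ in type II.
\end{itemize}

\medskip\noindent
\textbf{$\mk N$: new generators.} For $f\in W$, let $\hat f$ be the
unique element with $\hat f=(\hat f,f)$. By uniqueness,
$f\mapsto\hat f$ is a homomorphism. In type II we have
$c^{-1}b=(c^{-1}b,a^{-1}c)$ in row 11 and $bc=(bc,ca)$ in row 12.
Therefore
\[
 G=\langle a,c,\hat a^{-1}\hat c\rangle\ \text{ in row 11},\qquad
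 G=\langle a,c,\hat c\,\hat a\rangle\ \text{ in row 12}.
\]
In columns $aa$, $ac$ and $cc$, the states $a,c$ form a $2$-state
automaton, which is the same in both rows.
\begin{itemize}
\item In column $aa$ we have $a=1$ and $c=t$, where $t=\sigma(t,1)$.
So $\II(11,aa)$ and $\II(12,aa)$ generate
$\langle t,\hat t\,\rangle$, as does $\I(10,ab)$, whose states are
$t,1,\hat t$. Each of these three automata has a trivial state. By
$(iii)$, the automata $\I(11,aa)$, $\I(12,aa)$ and $\II(10,ab)$
therefore all generate $\langle\tau,t,\hat t\,\rangle$.
\item In column $ac$ we have $a=(a,c)=\hat c$. So $\II(11,ac)$ and
$\II(12,ac)$ both generate $\langle a,c,\hat a\rangle$. By the
equalities proved under $\mk F$, the automaton $\I(12,ac)$ generates
the same group as $\I(11,ac)$.
\item In column $cc$ we have $c=p$ and $a=p^{-2}$, with $p$ as in
Proposition~\ref{two}(b). So $\II(12,cc)$ generates
$\langle p,\hat p\rangle$, as does $\I(4,ac)$, whose states are
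$p,\hat p,p^{-2}$.
\end{itemize}

All marks are now justified, and the proof of Theorem~\ref{main} is
complete.

\end{document}
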